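\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Groups and spaces of measurable functions]{Groups and spaces of
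measurable functions homeomorphic to Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a submeasure $\phi$ and a metric space $X$ with at least two points, let
$L_\phi(X)$ be the completion of the space of $X$-valued simple functions with
respect to convergence in submeasure. Niemiec showed that for a nonatomic
measure this space is an absolute retract homeomorphic to a Hilbert space, and
thus settled a special case of the nonseparable Dobrowolski--Toru\'nczyk problem.
We prove a recognition theorem which solves that problem in full: every
completely metrizable ANR group which is not locally compact is an
infinite-dimensional Hilbert manifold. It also shows that every nonseparable
completely metrizable convex AR in a metric linear space, and every AR of the
form $L_\phi(X)$ with $\phi$ diffuse, is homeomorphic to a Hilbert space. We
extend the whole of Niemiec's main theorem to diffuse nonpathological
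submeasures, and show that it fails for a certain diffuse submeasure.
\end{abstract}
\maketitle

By a theorem of Bessaga and Pe\l czy\'nski \cite{BP}, the Borel functions from
$[0,1]$ into a Polish space with at least two points form, under convergence in
measure, a topological copy of $\ell_2$. Once Toru\'nczyk \cite{T1,T2} had
characterized Hilbert manifolds, Dobrowolski and Toru\'nczyk \cite{DT} found a
general principle behind many results of this kind: a \emph{separable}
completely metrizable ANR group is a Lie group or an $\ell_2$-manifold. To our
knowledge it has remained open whether separability is needed; see \cite{BZ},
\cite[Problem~7.3]{HR} and the introduction of \cite{N}. Banakh and Zarichnyy
\cite{BZ} reduced the problem, both for groups and for convex sets, to the
countable locally finite approximation property. Banakh and Cauty \cite{BC}
verified that property for nonseparable convex sets in Fr\'echet spaces. Their
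method needs local convexity, and they asked what happens for convex AR's in
general and even for complete linear metric AR's \cite[Problems~1 and~2]{BC}.
Niemiec \cite{N} considered the space $M_\mu(X)$ of separably valued measurable
functions, where $\mu$ is any finite nonatomic measure and $X$ is any metrizable
space with at least two points. His main theorem says that $M_\mu(X)$ is an AR,
that simple functions with values in a given dense set are homotopy dense in it,
and that it is homeomorphic to a Hilbert space when $X$ is completely metrizable.
For a group $X$ this gives a positive answer for the particular groups
$M_\mu(X)$.

Our first aim is to prove a theorem which covers all these situations. We single
out a class of subsets of metrizable groups, called pliable, and show that a
completely metrizable pliable ANR is a Hilbert manifold (Theorem~\ref{main}).
It follows that \emph{every} completely metrizable ANR group is a Hilbert
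manifold, of finite or infinite dimension, and that both problems of \cite{BC}
have affirmative answers. As in \cite{DT} and \cite{BZ}, we move compact sets
apart by small translations and then pass from one scale to the next. The new
step concerns noncompact sets. We translate along a short ray which escapes from
all compact sets, and we control the ray by a countable open cover obtained from
the quotient by a separable subgroup. This replaces the linear functionals and
continuous sections available in the locally convex case.

Our second aim is to find out how far Niemiec's theorem depends on the
additivity of the measure. For a diffuse submeasure $\phi$ the spaces
$L_\phi(X)$, familiar from topological dynamics (see e.g.\ \cite{FS}), turn out
to be pliable. We show that all assertions of his theorem hold as soon as $\phi$
satisfies a weak form of Markov's inequality, in particular when $\phi$ is a
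supremum of finitely additive measures (Theorem~\ref{functions}). Some such
assumption is necessary: there is a diffuse submeasure for which no nontrivial
space $L_\phi(X)$ is an ANR (Theorem~\ref{counter}). We do not settle the case
of exhaustive submeasures.

Section~1 fixes notation and lists elementary facts. Pliable sets and their three
basic examples are the subject of Section~2. In Section~3 we construct means of
simple functions and use them to extend maps. Section~4 contains the main theorem
and its consequences, and Section~5 the counterexample.

\section{Preliminaries}

We write $I=[0,1]$, $\RR_+=[0,\infty)$ and $\NN=\{1,2,\dots\}$. Spaces are
metrizable and nonempty, maps are continuous, and the weight $w(X)$ is always
taken to be infinite. The Hilbert space of weight $\kappa$ is $\ell_2(\kappa)$.
In a metric space, $B(Z,\delta)$ is the open $\delta$-neighbourhood of a set or a
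point $Z$, and a set is \emph{$\delta$-separated} if its distinct points are at
least $\delta$ apart. Two maps are \emph{$\UU$-close}, for a cover $\UU$, if
their values at each point lie in a common member of $\UU$. A set $S\subset Y$ is
\emph{homotopy dense} if there is a homotopy $Y\times I\to Y$ which starts at the
identity and sends $Y\times(0,1]$ into $S$.

A metrizable group $G$ always carries a compatible left-invariant metric $d$, to
which total boundedness refers. The identity element is $e$. Note that
$d(x,xg)=d(e,g)$. We use four standard facts.
\begin{enumerate}[(G1)]
\item Suppose that each point of $Y$ has a neighbourhood $N$ such that some
property of pairs $(y,t)$ holds on $N\times[T_N,\infty)$, for some $T_N\ge1$.
Then there is a map $\tau\colon Y\to[1,\infty)$ such that every pair
$(y,\tau(y))$ has this property. (Average the numbers $T_N$ by a partition of
unity.)
\item A metric space which is not totally bounded contains an infinite
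$\delta$-separated set for some $\delta>0$. If $\lambda$ is a cardinal of
uncountable cofinality, a metric space of weight at least $\lambda$ contains a
$\delta$-separated set of cardinality $\lambda$ for some $\delta>0$.
\item If $H$ is a closed subgroup of $G$, the space $G/H$ of left cosets is
metrizable and the quotient map is open \cite[\S5 and 8.14]{HeR}.
\item If $G$ is completely metrizable, the metric $d(x,y)+d(x^{-1},y^{-1})$ is
complete.
\end{enumerate}

A \emph{submeasure} on an algebra $\Mm$ of subsets of $\Omega$ is a monotone
subadditive function $\phi\colon\Mm\to\RR_+$ with $\phi(\varnothing)=0$. We
assume that $\phi(\Omega)>0$. It is \emph{diffuse} if $\Omega$ has finite
partitions into sets of arbitrarily small submeasure. For a metric space $(X,d)$,
let $S_\phi(X)$ be the set of \emph{simple} functions $\Omega\to X$, that is,
measurable ones with finite images. Put
\[
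d_\phi(f,g)=\inf\{\eps>0\colon\ \phi(\{d(f,g)>\eps\})\le\eps\}.
\]
Functions at distance zero are identified, and $L_\phi(X)$ is the completion of
$(S_\phi(X),d_\phi)$.

The completion $\Aa(\phi)$ of $\Mm$ with respect to $\phi(B\triangle B')$ is a
Boolean algebra on which $\phi$ is a strictly positive submeasure. Its weight is
denoted by $w(\phi)$. By Stone's theorem it is an algebra of sets, and passing
from $\Mm$ to $\Aa(\phi)$ does not change $L_\phi(X)$, because the old simple
functions are dense among the new ones. \emph{Except in Section~5, we assume that
$\Mm=\Aa(\phi)$.} For a measure on a $\sigma$-algebra this only amounts to
factoring out the null sets. The following properties are elementary.
\begin{enumerate}[(L1)]
\item If $A\subset X$, then $L_\phi(A)\subset L_\phi(X)$, and if $A$ is dense in
$X$, then $S_\phi(A)$ is dense in $L_\phi(X)$. If $X$ has at least two points,
then $w(L_\phi(X))=\max(w(\phi),w(X))$.
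\item A finite nonatomic measure $\mu$ is diffuse, and
$S_\mu(X)\subset M_\mu(X)\subset L_\mu(X)$ as topological spaces. The last
inclusion is an equality if $d$ is complete (see \cite[(M2), (M3)]{N}).
\item If $E$ is a normed space, $L_\phi(E)$ is a vector space and a topological
group, with invariant metric $d_\phi$. Multiplication by a characteristic
function $\one_B$ extends to $L_\phi(E)$, and for $|t|\le1$,
\[
d_\phi(tf\one_B,0)\le d_\phi(f,0),\qquad
d_\phi(f\one_B,f\one_{B'})\le\phi(B\triangle B').
\]
\item If $\phi$ is diffuse, there is a map $I\ni t\mapsto A_t\in\Aa(\phi)$ with
$A_0=\varnothing$, $A_1=\Omega$ and $A_s\subset A_t$ for $s\le t$.
\item If $\phi$ is diffuse and $B\ne\varnothing$, the set
$\{B'\in\Aa(\phi)\colon B'\subset B\}$ is not totally bounded.
\end{enumerate}
To prove (L4), take successively finer finite partitions $P_n$ of $\Omega$ into
sets of submeasure at most $2^{-n}$, allowing empty members. Match them with
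successively finer partitions of $I$ into nondegenerate intervals whose mesh
tends to zero. For an endpoint $t$, let $A_t$ be the union of the sets matched
with intervals to the left of $t$. If $|s-t|$ is smaller than every interval of
the $n$th partition, two members of $P_n$ cover $A_s\triangle A_t$. So
$t\mapsto A_t$ is uniformly continuous and extends to $I$. The set in (L5) is a
complete group of exponent two, connected by (L4). If it were totally bounded, it
would be a nontrivial compact Abelian group. It would then have a nontrivial
continuous character, with image $\{1,-1\}$, contrary to connectedness.

Whenever $\phi$ is diffuse, a family $\{A_t\}$ as in (L4) is fixed.

\section{Pliable sets}

\begin{Def}
A subset $Y$ of a metrizable group $G$ is \emph{pliable} if there are a map
$r\colon Y\times I\to Y$ and sets $C_1,C_2,\ldots\subset G$, each containing $e$,
such that:
\begin{enumerate}[(P1)]
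\item $r(y,0)=y$; and if $s_n\to0$ and $r(y_n,s_n)\to y\in Y$, then $y_n\to y$;
\item $r(y,s)\,C_kC_{k+1}\cdots C_m\subset Y$ whenever $y\in Y$, $k\le m$ and
$1/k\le s\le1$;
\item for all $k\in\NN$ and $\eps>0$, the path component $C_k(\eps)$ of $e$ in
$C_k\cap B(e,\eps)$ is not totally bounded and has weight at least $w(Y)$.
\end{enumerate}
\end{Def}

Thus a slight deformation of $Y$ leaves room for many small translations.

\begin{Pro}\label{pl-group}
A connected, locally path-connected, completely metrizable group $G$ which is not
locally compact is pliable in itself.
\end{Pro}
\begin{proof}
Put $r(y,s)=y$ and $C_k=G$. Only (P3) needs proof. The set $C_k(\eps)$ is a
neighbourhood of $e$. It generates $G$, and so has weight $w(G)$. If it were
totally bounded, a closed symmetric neighbourhood of $e$ contained in it would be
totally bounded for the metric in (G4), and hence compact.
\end{proof}

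\begin{Pro}\label{pl-convex}
Let $Y$ be a convex subset of a metric linear space, with $0\in Y$. If $Y$ is
nonseparable or, more generally, if no neighbourhood of $0$ in $Y$ is totally
bounded, then $Y$ is pliable.
\end{Pro}
\begin{proof}
For a neighbourhood $V$ of $0$ we have $Y\subset\bigcup_n n(Y\cap V)$, so
$Y\cap V$ has weight $w(Y)$. In particular, it is not totally bounded when $Y$ is
nonseparable. Put $r(y,s)=(1-s)y$ and $C_k=2^{-k-1}Y$. Then (P1) is clear, and
(P2) holds because $0\in Y$ and $\sum_{j\ge k}2^{-j-1}\le1/k$. If
$V\subset B(0,\eps)$ is a balanced neighbourhood of $0$, then $C_k(\eps)$
contains $2^{-k-1}(Y\cap2^{k+1}V)$. This gives (P3).
\end{proof}

\begin{Pro}\label{pl-fun}
If $\phi$ is diffuse and $X$ has at least two points, then $L_\phi(X)$ is a
pliable subset of a metrizable group.
\end{Pro}
\begin{proof}
Embed $X$ isometrically in a normed space $E$ so that $0\in X$. Put
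$G=L_\phi(E)$, $Y=L_\phi(X)$, $\kappa=w(Y)$ and
$Y_B=\{f\one_B\colon f\in Y\}\subset Y$. Call $B$ \emph{full} if
$B\neq\varnothing$ and $w(Y_B)=\kappa$. A finite partition of $B$ decomposes
$Y_B$ into a finite product. Hence each full set contains full sets of
arbitrarily small submeasure, and there are full sets
$D_1\supset D_2\supset\cdots$ with $\phi(D_n)\to0$.

The union of the sets $Y_{D_n\setminus D_m}$, $m>n$, is dense in $Y_{D_n}$, so
the supremum of their weights is $\kappa$. After passing to a subsequence, we may
assume that the sets $R_n=D_n\setminus D_{n+1}$ are nonempty and that
$\sup_{n\in N}w(Y_{R_n})=\kappa$ for every infinite $N\subset\NN$. (If
$\kappa=\aleph_0$ or $\kappa$ has uncountable cofinality, make each $R_n$ full.
Otherwise make $w(Y_{R_n})$ exceed the $n$th term of a sequence increasing to
$\kappa$.) Choose pairwise disjoint infinite sets $N_k\subset\{k,k+1,\dots\}$.
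Let $B_k$ be the limit in $\Aa(\phi)$ of the Cauchy sequence
$\bigl(\bigcup\{R_n\colon n\in N_k,\ n\le m\}\bigr)_m$. The sets $B_k$ are full
and pairwise disjoint, and $B_k\subset D_k$.

Put $F_0=\varnothing$, and $F_s=D_{n+1}\cup(R_n\cap A_t)$ for
$s=\frac{1-t}{n+1}+\frac tn$, where $t\in I$ and $n\in\NN$. Then $s\mapsto F_s$
is continuous, and $F_s\supset D_k$ for $s\ge1/k$. Define
\[
r(f,s)=f\one_{\Omega\setminus F_s},\qquad C_k=Y_{B_k}.
\]
By (L3), $r$ is continuous and $d_\phi(r(f,s),f)\le\phi(F_s)$, which gives (P1).
Condition (P2) holds because the summands are supported on disjoint sets.
Finally, take a full set $B\subset B_k$ with $\phi(B)<\eps$. The paths
$t\mapsto f\one_{A_t}$ show that $Y_B\subset C_k(\eps)$. The set $Y_B$ has weight
$\kappa$ and contains all $x\one_{B'}$ with $B'\subset B$, for a fixed
$x\in X\setminus\{0\}$. By (L5) it is not totally bounded.
\end{proof}

\section{Means of simple functions}

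\begin{Def}
We call $\phi$ a \emph{Markov submeasure} if for every $\eps>0$ there is
$\delta>0$ such that
\[
\phi\Bigl(\Bigl\{\sum_{i=1}^n t_i\one_{B_i}>\eps\Bigr\}\Bigr)\le\eps
\]
whenever $n\in\NN$, $t_i\ge0$, $\sum_i t_i=1$ and $\phi(B_i)\le\delta$ for all
$i$.
\end{Def}

Every \emph{nonpathological} submeasure, that is, every supremum of finitely
additive measures, has this property with $\delta=\eps^2$: apply Markov's
inequality to each of the measures. The property survives the passage to
$\Aa(\phi)$, with $\delta/2$ in place of $\delta$, as one sees by approximating
the sets $B_i$.

The following construction pastes functions together along the sets $A_t$, as is
done in \cite{BrC} and \cite{N}. We first discard, at each point, the values that
are far from most of the others. This makes the estimate a pointwise one.

\begin{Lem}\label{means}
Let $\phi$ be diffuse. To functions $f_1,\dots,f_n\in S_\phi(X)$, a probability
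vector $t=(t_1,\dots,t_n)$ and a number $\eta>0$ one can assign a function
$g=\mean(f_1,\dots,f_n;t;\eta)\in S_\phi(X)$ so that:
\begin{enumerate}[\upshape(a)]
\item $\im g\subset\bigcup_i\im f_i$, and omitting a function of weight zero does
not change $g$;
\item for fixed $f_1,\dots,f_n$, the function $g$ depends continuously on
$(t,\eta)$;
\item $d(g,u)\le3\sum_it_i\,d(f_i,u)+\eta$ pointwise, for every $u\in S_\phi(X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Define real functions on $\Omega$ by
\[
R_i=\sum_jt_j\,d(f_i,f_j),\qquad R=\sum_it_iR_i,\qquad q_i=t_i(R+\eta-R_i)^+.
\]
Then $\sum_iq_i\ge\sum_it_i(R+\eta-R_i)=\eta>0$. Put $P_0=0$ and
$P_i=(q_1+\dots+q_i)/(q_1+\dots+q_n)$. Let $B$ be an atom of the finite algebra
generated by $f_1,\dots,f_n$. On $B$ each $P_i$ has a constant value $P_i(B)$,
and we put $g=f_i$ on $B\cap(A_{P_i(B)}\setminus A_{P_{i-1}(B)})$. Property (a)
is clear. Property (b) follows from (L4), since the finitely many numbers
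$P_i(B)$ depend continuously on $(t,\eta)$. For (c), put $M=\sum_jt_jd(f_j,u)$,
so that $R\le2M$. At a point where $f_i$ is used we have $q_i>0$, and therefore
$d(f_i,u)\le R_i+M<R+\eta+M\le3M+\eta$.
\end{proof}

We can now follow Dugundji's proof \cite{Du} of his extension theorem.

\begin{Thm}\label{extension}
Let $\phi$ be a diffuse Markov submeasure, let $A$ be dense in $X$, and let $F$
be a closed subset of a metric space $Z$. Every map $g\colon F\to L_\phi(X)$
extends to a map $\bar g\colon Z\to L_\phi(X)$ with
$\bar g(Z\setminus F)\subset S_\phi(A)$.
\end{Thm}
\begin{proof}
Replacing $d$ by $\min(d,1)$ changes $d_\phi$ to a uniformly equivalent metric,
so we assume that $d\le1$. Given $\eps>0$, take $\delta\le\eps$ as in the
definition of a Markov submeasure. We claim that for $u\in L_\phi(X)$,
\begin{equation}\label{meanest}
\max_i d_\phi(f_i,u)<\delta\ \Longrightarrow\
d_\phi(\mean(f_1,\dots,f_n;t;\eta),u)\le6\eps+\eta.
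\end{equation}
By density we may assume that $u$ is simple. The sets $B_i=\{d(f_i,u)>\delta\}$
have submeasure at most $\delta$. Hence
$\sum_it_id(f_i,u)\le\delta+\sum_it_i\one_{B_i}\le2\eps$ outside a set of
submeasure at most $\eps$, and Lemma~\ref{means}(c) gives \eqref{meanest}.

Take a locally finite partition of unity $\{\psi_\alpha\}$ on $Z\setminus F$,
with a linearly ordered index set, such that $\psi_\alpha$ vanishes outside
$B(w_\alpha,r_\alpha/4)$, where $w_\alpha\notin F$ and
$r_\alpha=\dist(w_\alpha,F)$. Pick $z_\alpha\in F\cap B(w_\alpha,2r_\alpha)$ and
$f_\alpha\in S_\phi(A)$ with $d_\phi(f_\alpha,g(z_\alpha))<r_\alpha$. For
$z\notin F$ put
\[
\bar g(z)=\mean\bigl((f_\alpha);(\psi_\alpha(z));\dist(z,F)\bigr),
\]
where only the indices with $\psi_\alpha(z)>0$ are used. By
Lemma~\ref{means}(a) and (b), this is a map of $Z\setminus F$ into $S_\phi(A)$.
If $\psi_\alpha(z)>0$, then $r_\alpha\le\frac43\dist(z,F)$ and
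$\dist(z,z_\alpha)\le3\dist(z,F)$. So as $z\to z_0\in F$, the functions
$f_\alpha$ involved tend to $g(z_0)$, uniformly in $\alpha$. By \eqref{meanest},
$\bar g(z)\to g(z_0)$.
\end{proof}

\section{Main results}

We rely on Toru\'nczyk's characterization in the following form.

\begin{Thm}[{\cite{T1,T2}; see also \cite{BZ}}]\label{tor}
Let $Y$ be a completely metrizable ANR of weight $\kappa$. Suppose that for every
open cover $\UU$ of $Y$:
\begin{enumerate}[\upshape(T1)]
\item there are maps $u_n\colon Y\to Y$ $(n\in\NN)$ which are $\UU$-close to the
identity and whose images form a locally finite family;
\item for all $n\in\NN$ and all maps $f_\alpha\colon I^n\to Y$ $(\alpha<\kappa)$
there are maps $g_\alpha\colon I^n\to Y$ such that $g_\alpha$ is $\UU$-close to
$f_\alpha$ and the family $\{\im g_\alpha\}_{\alpha<\kappa}$ is discrete.
\end{enumerate}
Then $Y$ is an $\ell_2(\kappa)$-manifold. If in addition $Y$ is an AR, it is
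homeomorphic to $\ell_2(\kappa)$.
\end{Thm}

Our principal result reads as follows.

\begin{Thm}\label{main}
Let $Y$ be a pliable subset of a metrizable group, and let $\kappa=w(Y)$. Then
$Y$ satisfies \textup{(T1)} and \textup{(T2)}. Consequently, $Y$ is an
$\ell_2(\kappa)$-manifold if and only if it is a completely metrizable ANR, and
it is homeomorphic to $\ell_2(\kappa)$ if and only if it is a completely
metrizable AR.
\end{Thm}

The proof takes five lemmas. Fix $G$, $Y$, $r$ and $C_k$ as in the definition of
pliability. The first lemma is the translation argument of \cite{DT} and
\cite{BZ}.

\begin{Lem}\label{avoid}
Let $P\subset G$ contain a $3\delta$-separated set of infinite cardinality
$\lambda$. If $K\subset G$ is compact and $Z\subset G$ is a union of fewer than
$\lambda$ compact sets, then $d(Kc,Z)\ge\delta$ for some $c\in P$.
\end{Lem}
\begin{proof}
We have $d(Kc,Z)=d(c,K^{-1}Z)$, and $K^{-1}Z$ is a union of fewer than $\lambda$
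compact sets. The $\delta$-neighbourhood of a compact set is covered by finitely
many open balls of radius $3\delta/2$, so it contains only finitely many points
of the separated set. Thus fewer than $\lambda$ of these points are excluded.
\end{proof}

\begin{Lem}\label{ray}
For all $k\in\NN$ and $\eps>0$ there are $\delta>0$ and a map
$\gamma\colon\RR_+\to C_kC_{k+1}\cap B(e,\eps)$ with $\gamma(0)=e$ such that, for
every compact $Z\subset G$, $d(\gamma(t),Z)\ge\delta$ for all sufficiently large
$t$.
\end{Lem}
\begin{proof}
By (P3), the set $P=C_k(\eps/2)$ contains a $3a$-separated sequence of distinct
points $h_1,h_2,\dots$, and $Q=C_{k+1}(a/2)$ contains an infinite $3b$-separated
set, where $0<b<a<\eps$. Put $h_0=c_0=e$. For $i\ge0$ let $p_i$ be a path in $P$
from $h_i$ to $h_{i+1}$, with image $K_i$. By Lemma~\ref{avoid}, choose
$c_1,c_2,\ldots\in Q$ inductively so that $d(K_ic_i,K_jc_j)\ge b$ for $j<i$. Let
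$q_i$ be a path in $Q$ from $c_{i-1}$ to $c_i$. Let $\gamma$ run through the
paths
\[
p_0c_0,\quad h_1q_1,\quad p_1c_1,\quad h_2q_2,\quad p_2c_2,\quad\dots
\]
in this order, each in unit time. It takes values in
$PQ\subset C_kC_{k+1}\cap B(e,\eps)$. The paths $p_ic_i$ are at least $b$ apart.
So are the paths $h_iq_i$, which lie in the balls $B(h_i,a/2)$. Hence an open
ball of radius $b/2$ meets at most two of the listed paths. Finitely many such
balls cover $B(Z,b/4)$, and we may take $\delta=b/4$.
\end{proof}

The next lemma is what allows us to dispense with separability.

\begin{Lem}\label{cosets}
Let $H$ be a separable closed subgroup of $G$ and let $\delta>0$. There are open
sets $W_1\subset W_2\subset\cdots$ covering $G$ with the following property. For
every $n$, each point of $G$ has a neighbourhood $O$ such that
$OH\cap W_n\subset B(F,\delta)$ for some finite set $F\subset G$.
\end{Lem}
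\begin{proof}
Let $\pi\colon G\to G/H$ be the quotient map. By (G3), $G/H$ has a base
$\bigcup_{j\in\NN}\VV_j$ of nonempty open sets, where each $\VV_j$ is locally
finite. For every member $V$ of the base choose one coset contained in
$\pi^{-1}(V)$, and a sequence $(g_{V,i})_{i\in\NN}$ dense in that coset. Put
\[
W_n=\bigcup_{i,j\le n}\ \bigcup_{V\in\VV_j}
\bigl(\pi^{-1}(V)\cap B(g_{V,i},\delta)\bigr).
\]
Let $x\in G$. As $\pi$ is open, some member $V$ of the base satisfies
$\pi(x)\in V\subset\pi(B(x,\delta))$. The coset chosen for $V$ meets
$B(x,\delta)$, so $d(x,g_{V,i})<\delta$ for some $i$. Hence the sets $W_n$ cover
$G$. For $O$, take the preimage of a neighbourhood of $\pi(x)$ which meets only
finitely many members of $\VV_1\cup\dots\cup\VV_n$.
\end{proof}

We now describe the moves to be used. Fix an open cover $\UU$ of $Y$. By (G1) and
the continuity of $r$, there is a map $\sigma\colon Y\to[1,\infty)$ such that,
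with $\rho(y)=r(y,1/\sigma(y))$, the set
\[
\{y\}\cup\bigl(Y\cap B(\rho(y),2^{2-\sigma(y)})\bigr)
\]
lies in a member of $\UU$, for every $y\in Y$. A \emph{string} is a sequence
$p=(p_k)_{k\in\NN}$ of paths $p_k\colon I\to C_{2k}C_{2k+1}\cap B(e,2^{-k})$ with
$p_k(0)=e$. For a string $p$ and $y\in Y$ put
\begin{equation}\label{move}
y*p=\rho(y)\;p_k(k+1-\sigma(y))\;p_{k+1}(1)\;p_{k+2}(\sigma(y)-k)
\end{equation}
if $k\le\sigma(y)\le k+1$. When $\sigma(y)=k+1$, both applicable formulas give
$\rho(y)p_{k+1}(1)p_{k+2}(1)$. So $y*p$ is well defined and continuous in $y$.
These moves have two properties.
\begin{enumerate}[(S1)]
\item $y*p\in Y$, and $y$ and $y*p$ lie in a common member of $\UU$.
\item For each point of $Y$ there are a neighbourhood $O$ of it in $Y$ and an
integer $m\ge2$ such that, for all $y$ and $p$, $y*p\in O$ implies
$\sigma(y)<m$.
\end{enumerate}
Indeed, in \eqref{move} we have $1/\sigma(y)\ge1/(2k)$, so $y*p\in Y$ by (P2).
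Moreover $d(y*p,\rho(y))<2^{1-k}\le2^{2-\sigma(y)}$, and (S1) follows. If (S2)
failed at $y_0$, there would be points $y_n$ and strings $p^{(n)}$ with
$y_n*p^{(n)}\to y_0$ and $\sigma(y_n)\to\infty$. Then $\rho(y_n)\to y_0$, so
$y_n\to y_0$ by (P1). This contradicts the continuity of $\sigma$.

\begin{Lem}\label{lfap}
$Y$ satisfies \textup{(T1)}.
\end{Lem}
\begin{proof}
Choose inductively $\eps_k\in(0,2^{-k}]$, $\delta_k>0$ and maps
\[
\gamma_k\colon\RR_+\to C_{2k}C_{2k+1}\cap B(e,\eps_k)
\]
so that $\gamma_k$ and $\delta_k$ are as in Lemma~\ref{ray} and
$\eps_{k+1}\le\delta_k/4$. The closed subgroup $H$ generated by the images of all
the $\gamma_k$ is separable. For each $k$ let $(W_{k,n})_{n\in\NN}$ be given by
Lemma~\ref{cosets} for $H$ and $\delta_k/4$.

Fix $n$. Starting with $t_1=0$, we construct maps $t_k\colon Y\to\RR_+$ such that
\begin{equation}\label{escape}
\rho(y)\,\gamma_k(a)\,\gamma_{k+1}(t_{k+1}(y))\,\gamma_{k+2}(b)\notin W_{k+1,n}
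\end{equation}
whenever $y\in Y$, $0\le a\le t_k(y)$ and $b\ge0$. Suppose that $t_k$ is given.
Write $\delta=\delta_{k+1}$ and let $y_0\in Y$. Take a neighbourhood $O$ of
$\rho(y_0)$ in $G$ and a finite set $F$ with
$OH\cap W_{k+1,n}\subset B(F,\delta/4)$. The sets
$L=\gamma_k([0,t_k(y_0)+1])$ and $Z=L^{-1}\rho(y_0)^{-1}F$ are compact. By
continuity and the compactness of $L$, there is a neighbourhood $N$ of $y_0$ such
that for $y\in N$,
\[
\rho(y)\in O,\qquad t_k(y)\le t_k(y_0)+1,\qquad
L^{-1}\rho(y)^{-1}F\subset B(Z,\delta/4).
\]
Choose $T\ge1$ with $d(\gamma_{k+1}(t),Z)\ge\delta$ for $t\ge T$. If $y\in N$,
$a\le t_k(y)$ and $t\ge T$, then left invariance gives
\[
d\bigl(\rho(y)\gamma_k(a)\gamma_{k+1}(t),F\bigr)
=d\bigl(\gamma_{k+1}(t),\gamma_k(a)^{-1}\rho(y)^{-1}F\bigr)\ge3\delta/4.
\]
Multiplication on the right by $\gamma_{k+2}(b)$ moves a point by less than
$\eps_{k+2}\le\delta/4$. So the point
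$\rho(y)\gamma_k(a)\gamma_{k+1}(t)\gamma_{k+2}(b)$ is outside $B(F,\delta/4)$. As
it lies in $OH$, it is outside $W_{k+1,n}$. Now (G1) yields $t_{k+1}$.

For $y\in Y$ let $p^y$ be the string with $p^y_k(s)=\gamma_k(s\,t_k(y))$, and put
$u_n(y)=y*p^y$. Formula \eqref{move} shows that $u_n$ is continuous on each
member of the locally finite closed cover $\{\sigma^{-1}([k,k+1])\}_k$, and hence
on $Y$. By (S1) it is $\UU$-close to the identity. By \eqref{escape},
\begin{equation}\label{outside}
u_n(y)\notin W_{k+1,n}\qquad\text{if }k\le\sigma(y)\le k+1.
\end{equation}
Finally, given $y_0\in Y$, take $O$ and $m$ as in (S2). Choose $n_0$ such that
$y_0\in W=W_{2,n_0}\cap\dots\cap W_{m,n_0}$. By (S2) and \eqref{outside}, the
neighbourhood $O\cap W$ of $y_0$ misses $\im u_n$ for all $n\ge n_0$.
\end{proof}

For groups and convex sets the rest of the argument could be replaced by the
criterion of \cite{BZ}. We give it for all pliable sets.

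\begin{Lem}\label{cells}
Let $\lambda\le\kappa$ be either $\aleph_0$ or a cardinal of uncountable
cofinality. Let $f_\alpha\colon I^n\to Y$ $(\alpha<\lambda)$ be maps, and let
$Z_0\subset Y$ be a union of fewer than $\lambda$ compact sets. Then there are
maps $g_\alpha\colon I^n\to Y\setminus Z_0$ such that $g_\alpha$ is $\UU$-close
to $f_\alpha$ and the family $\{\im g_\alpha\}$ is discrete in $Y$.
\end{Lem}
\begin{proof}
By (P3) and (G2), choose inductively $\eps_k\in(0,2^{-k}]$ and a decreasing
sequence $\delta_k>0$ such that $C_{2k}(\eps_k)$ contains a $3\delta_k$-separated
set of cardinality $\lambda$, and $\eps_{k+1}\le\delta_k/2$. Suppose that
$g_\beta$ is defined for $\beta<\alpha$. Put
$Z=Z_0\cup\bigcup_{\beta<\alpha}\im g_\beta$ and $K=\rho(\im f_\alpha)$. We build
a string $p$, starting with $p_1\equiv e$. Given $p_k$, Lemma~\ref{avoid}
provides $c\in C_{2k+2}(\eps_{k+1})$ with $d(Kp_k(I)c,Z)\ge\delta_{k+1}$. Let
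$p_{k+1}$ be a path from $e$ to $c$ in $C_{2k+2}(\eps_{k+1})$. Put
$g_\alpha(z)=f_\alpha(z)*p$. By (S1), $g_\alpha$ is $\UU$-close to $f_\alpha$. By
\eqref{move},
\[
d(g_\alpha(z),Z)\ge\delta_{k+1}-\eps_{k+2}\ge\delta_{k+1}/2
\qquad\text{if }k\le\sigma(f_\alpha(z))\le k+1.
\]
In particular $g_\alpha$ omits $Z_0$. Given a point of $Y$, take $O$ and $m$ as
in (S2), with $O$ of diameter less than $\delta_m/2$. If $g_\alpha(z)\in O$, then
$g_\alpha(z)$ is at distance at least $\delta_m/2$ from all the earlier images.
Hence $O$ meets at most one image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (T1) is Lemma~\ref{lfap}. Condition (T2) follows from Lemma~\ref{cells}
unless $\kappa$ is uncountable of countable cofinality. In that case let
$\lambda_0=0$, and let $\lambda_1<\lambda_2<\cdots$ be infinite successor
cardinals with supremum $\kappa$. Take an open star-refinement $\VV$ of $\UU$ and
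maps $u_j$ as in (T1) for $\VV$. For $j=1,2,\dots$ in turn, apply
Lemma~\ref{cells} to the maps $u_j\circ f_\alpha$ with
$\lambda_{j-1}\le\alpha<\lambda_j$, to an open refinement of $\VV$ of mesh less
than $1/j$, and to $Z_0=\bigcup_{\alpha<\lambda_{j-1}}\im g_\alpha$. The
resulting maps $g_\alpha$ are $\UU$-close to $f_\alpha$ and have pairwise
disjoint images. The images obtained in the $j$th step form a discrete family and
lie in $B(\im u_j,1/j)$, and these neighbourhoods form a locally finite family in
$Y$. So $\{\im g_\alpha\}_{\alpha<\kappa}$ is a locally finite family of pairwise
disjoint compact sets, and therefore discrete.

The last sentence of the theorem now follows from Theorem~\ref{tor}, since
Hilbert manifolds are completely metrizable ANR's and Hilbert spaces are AR's.
\end{proof}

The first consequence removes separability from the theorem of \cite{DT}.

\begin{Cor}\label{groups}
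Let $G$ be a completely metrizable topological group which is an ANR. Then either
$G$ is a Lie group, or $G$ is an $\ell_2(\kappa)$-manifold, where $\kappa$ is the
weight of the identity component. If $G$ is an AR and is not locally compact,
then $G$ is homeomorphic to $\ell_2(w(G))$.
\end{Cor}
\begin{proof}
The identity component $G_0$ is open and locally path-connected. If it is locally
compact, it is separable, and hence a Lie group by \cite[Corollary~1]{DT}.
Otherwise Proposition~\ref{pl-group} and Theorem~\ref{main} apply to $G_0$.
\end{proof}

The second one answers Problems~1 and~2 of \cite{BC}.

\begin{Cor}\label{convex}
Every nonseparable completely metrizable convex AR in a metric linear space is
homeomorphic to a Hilbert space. A complete metric linear space is homeomorphic
to a Hilbert space if and only if it is an AR.
\end{Cor}
\begin{proof}
After a translation, apply Proposition~\ref{pl-convex} and Theorem~\ref{main}.
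For the second assertion, recall that a metric linear space with a totally
bounded neighbourhood of zero is finite-dimensional.
\end{proof}

We return to spaces of measurable functions.

\begin{Thm}\label{functions}
Let $\phi$ be a diffuse submeasure, let $X$ be a metric space with at least two
points, and let $\kappa=\max(w(\phi),w(X))$.
\begin{enumerate}[\upshape(A)]
\item $L_\phi(X)$ is homeomorphic to $\ell_2(\kappa)$ if and only if it is an AR.
\item Let $\phi$ be a Markov submeasure, for instance a nonpathological one. Then
$L_\phi(X)$ is homeomorphic to $\ell_2(\kappa)$. If $A$ is dense in $X$ and
$S_\phi(A)\subset Y\subset L_\phi(X)$, then $Y$ is a noncompact AR and
$S_\phi(A)$ is homotopy dense in $Y$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (A) follows from (L1), Proposition~\ref{pl-fun} and Theorem~\ref{main}. In
(B), Theorem~\ref{extension} shows that $Y$ is an absolute extensor, and hence an
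AR. Applied to $Z=Y\times I$, $F=Y\times\{0\}$ and $g(y,0)=y$, it gives the
homotopy density. In particular $L_\phi(X)$ is an AR, so (A) applies. Being dense
in a Hilbert space, $Y$ is not compact.
\end{proof}

By (L2), Theorems~4.4 and~4.9 of \cite{N} are the special case of (B) in which
$\phi$ is a nonatomic measure $\mu$ and $Y=M_\mu(X)$. Here is a case which does
not come from a measure.

\begin{Exm}
Let $\phi(B)=\limsup_n\frac1n\operatorname{card}(B\cap[1,n])$ for $B\subset\NN$.
This submeasure is diffuse, as residue classes show. It is the supremum of the
finitely additive measures obtained by taking limits along free ultrafilters. The
sets $\NN\cap\bigcup_{n\in N}[2^n,2^{n+1})$, where $N$ runs over an almost
disjoint family of continuum many infinite sets, are $\frac12$-separated. So
$w(\phi)=2^{\aleph_0}$. For a finite alphabet $X$ with at least two letters, the
sequences $\NN\to X$ with the distance $\phi(\{f\ne g\})$ form, after the usual
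identification, the \emph{Besicovitch space}. It is complete \cite{BFK}, and so
coincides with $L_\phi(X)$. Thus the Besicovitch space is homeomorphic to
$\ell_2(2^{\aleph_0})$.
\end{Exm}

\section{A counterexample}

It is natural to ask whether Theorem~\ref{functions}(B) holds for every diffuse
submeasure. It does not.

\begin{Thm}\label{counter}
There is a diffuse submeasure $\phi$ with $w(\phi)=\aleph_0$ such that, for every
metric space $X$ with at least two points, $L_\phi(X)$ is not an ANR.
\end{Thm}

Our starting point is Cauty's $\sigma$-compact metric linear space $E$ which is
not an AR \cite{C}. A metric linear space is \emph{admissible} if the inclusion
of each compact subset is a uniform limit of maps into finite-dimensional
subspaces. Every $\sigma$-compact admissible space is an AR (Dobrowolski
\cite{D}; see also \cite{BDHM}), so $E$ is not admissible. Fix a compact set
$K\subset E$ which witnesses this. Fix also a compatible F-norm $\|\cdot\|$ on
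$E$, so that $\|x+y\|\le\|x\|+\|y\|$ and $\|tx\|\le\|x\|$ for $|t|\le1$.

Put $\Omega=\{0,1\}^K\times[0,1)$ and $H_y=\{(\omega,\tau)\colon\omega(y)=1\}$
for $y\in K$. Let $\Mm$ be the algebra generated by the sets $H_y$ and the sets
$\{0,1\}^K\times J$, where $J$ is a finite union of intervals $[s,t)$. We write
$\len J$ for the length of $J$. In this section $\Mm$ is not replaced by its
completion. A \emph{graph} is a finite set $\Gamma$ of two-point subsets of $K$,
called edges. Put
\begin{gather*}
\cost\Gamma=\sum_{\{a,b\}\in\Gamma}\|a-b\|^{1/5},\\
N(\Gamma,J)=(\{0,1\}^K\times J)\cup\bigcup_{\{a,b\}\in\Gamma}(H_a\triangle H_b),\\
\phi(B)=\inf\{\cost\Gamma+\len J\colon\ B\subset N(\Gamma,J)\}.
\end{gather*}
Clearly $\phi$ is a diffuse submeasure. A point with constant $\omega$ lies in no
set $H_a\triangle H_b$, so $\phi(\Omega)=1$. Since
$\phi(H_a\triangle H_b)\le\|a-b\|^{1/5}$, the function $y\mapsto H_y$ is
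continuous, and it follows that $w(\phi)=\aleph_0$.

For $\delta\in(0,\frac12)$, a \emph{$\delta$-system} consists of a finite open
cover $\{U_i\}$ of $K$ by sets of diameter less than $\delta^5$, points
$y_i\in U_i$, and graphs $\Gamma_i$ of cost less than $\delta$, subject to one
condition: if $U_i\cap U_j\ne\varnothing$, then $y_i$ and $y_j$ are joined by a
path (possibly trivial) in $\Gamma_i\cup\Gamma_j$.

\begin{Lem}\label{system}
If $L_\phi(X)$ is an ANR for some $X$ with at least two points, then there is a
$\delta$-system for every $\delta\in(0,\frac12)$.
\end{Lem}
\begin{proof}
Take $x_0\ne x_1$ in $X$, and let $f_y$ equal $x_1$ on $H_y$ and $x_0$ elsewhere.
The map $y\mapsto f_y$ from the compact space $K$ into an ANR is a uniform limit
of maps which factor through compact polyhedra. A Lipschitz function $X\to\RR$
sending $x_0$ to $0$ and $x_1$ to $1$ induces a Lipschitz map
$L_\phi(X)\to L_\phi(\RR)$, which sends $f_y$ to $\one_{H_y}$. So there are a
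compact polyhedron $P$ and maps $\alpha\colon K\to P$ and
$\beta\colon P\to L_\phi(\RR)$ with $d_\phi(\beta\alpha(y),\one_{H_y})<\delta/4$
for all $y$.

Put $\eta=\delta/(8(1+\dim P))$. Triangulate $P$ so that the $\beta$-images of
simplices have diameter less than $\eta$. For each vertex $v$ choose an
$\Mm$-measurable simple function $\beta'(v)$ at distance less than $\eta$ from
$\beta(v)$, and extend $\beta'$ affinely over the simplices. By (L3),
$d_\phi(\beta'(x),\beta(x))\le2\eta(1+\dim P)=\delta/4$ for $x\in P$. Hence the
$\Mm$-measurable simple functions $h_y=\beta'\alpha(y)$ satisfy
$d_\phi(h_y,\one_{H_y})<\delta/2$. They depend continuously on $y$ \emph{in the
supremum norm}.

Cover $K$ by finitely many nonempty open sets $U_i$ of diameter less than
$\delta^5$ such that $\sup|h_y-h_{y'}|<\frac14$ for $y,y'\in U_i$. Pick
$y_i\in U_i$. There are $\Gamma_i$ and $J_i$ with
$\cost\Gamma_i+\len J_i<\delta$ such that
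$|h_{y_i}-\one_{H_{y_i}}|\le\delta/2$ outside $N(\Gamma_i,J_i)$. If $U_i$ meets
$U_j$, then
\[
|\one_{H_{y_i}}-\one_{H_{y_j}}|<\tfrac12+\delta<1
\quad\text{outside }N(\Gamma_i,J_i)\cup N(\Gamma_j,J_j).
\]
Let $\omega$ be the characteristic function of the set of points joined to $y_i$
in $\Gamma_i\cup\Gamma_j$, and take $\tau\in[0,1)\setminus(J_i\cup J_j)$. The
point $(\omega,\tau)$ lies outside the displayed union. Therefore
$\omega(y_j)=\omega(y_i)=1$.
\end{proof}

\begin{Lem}\label{admissible}
If there is a $\delta$-system, then there is a map $g$ of $K$ into a
finite-dimensional subspace of $E$ with $\|g(y)-y\|\le1536\,\delta^5$ for all
$y\in K$.
\end{Lem}
\begin{proof}
For $n\ge0$ put $\theta_n=2\cdot16^{-n}\delta^5$ and $c_n=4^{-n-1}$. Call an edge
$\{a,b\}$ \emph{$n$-long} if $\|a-b\|^{1/5}\ge2^{-n}\delta$. The graph $\Gamma_i$
has fewer than $2^n$ such edges. The lengths $\|a-b\|$ of its other edges add up
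to at most $(2^{-n}\delta)^4\delta=\theta_n/2$. Let $S_i^n$ consist of $y_i$ and
the endpoints of the $n$-long edges of $\Gamma_i$. Then
$\{y_i\}=S_i^0\subset S_i^1\subset\cdots$, and $S_i^n$ has at most $2^{n+1}$
points.

For every pair $(i,j)$ with $U_i\cap U_j\neq\varnothing$, including $i=j$, there
is a point $q_{ij}\in K$ such that
\begin{equation}\label{hub}
\dist(q_{ij},S_i^n)\le\theta_n\quad\text{and}\quad
\dist(q_{ij},S_j^n)\le\theta_n\qquad(n\ge0).
\end{equation}
Indeed, let $\Pi_{-1}$ be a simple path from $y_i$ to $y_j$ in
$\Gamma_i\cup\Gamma_j$. Let $\Pi_n$ be a subpath of $\Pi_{n-1}$, with the same
orientation and as few edges as possible, which begins in $S_i^n$ and ends in
$S_j^n$. It has no $n$-long edge. For such an edge of $\Gamma_i$ would allow us
to begin later, and one of $\Gamma_j$ to end earlier. So $\Pi_n$ has length at
most $\theta_n$, and any common vertex of the nested paths $\Pi_n$ satisfies
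\eqref{hub}.

Let $\{t_i\}$ be a partition of unity subordinate to $\{U_i\}$, and put
\[
v_n(q,y)=\sum\{t_j(y)\colon\ \dist(q,S_j^n)\le3\theta_n\}\qquad(q,y\in K).
\]
For fixed $y$ and $n$ we have two estimates.
\begin{enumerate}[(i)]
\item The sum of the products $t_i(y)t_j(y)$ over the pairs with
$v_n(q_{ij},y)\le c_n$ is at most $2^{-n-1}$.
\item A set of points $q$ with $v_n(q,y)>c_n$ whose mutual distances exceed
$6\theta_n$ has at most $8^{n+1}$ elements.
\end{enumerate}
For (i), fix $i$. Divide the relevant indices $j$ into at most $2^{n+1}$ classes,
according to a point of $S_i^n$ at distance at most $\theta_n$ from $q_{ij}$. If
$j$ and $j'$ are in one class, then $\dist(q_{ij},S_{j'}^n)\le3\theta_n$ by
\eqref{hub}. So the numbers $t_{j'}(y)$ in the class of $j$ add up to at most
$v_n(q_{ij},y)\le c_n$. Summing over the classes, and then over $i$ with weights
$t_i(y)$, gives the bound $2^{n+1}c_n=2^{-n-1}$. For (ii), note that each index
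$j$ contributes to $v_n(q,y)$ for at most $2^{n+1}$ points $q$ of the set. Hence
the set has at most $2^{n+1}/c_n$ elements.

Choose $l\ge1$ so that distinct points $q_{ij}$ are more than $6\theta_l$ apart,
and put
\[
b_{ij}(y)=t_i(y)t_j(y)\min_{1\le n\le l}\bigl(v_n(q_{ij},y)-c_n\bigr)^+,\qquad
g(y)=\frac{\sum b_{ij}(y)\,q_{ij}}{\sum b_{ij}(y)}.
\]
The products $t_i(y)t_j(y)$ add up to $1$, while $\sum_{n\ge1}2^{-n-1}<1$. So the
denominator is positive by (i), and $g$ is a map into the linear span of the
points $q_{ij}$.

Fix $y$ and let $T=\{q_{ij}\colon b_{ij}(y)>0\}$. Put $T_0=\{y\}$. For
$1\le n\le l$ let $T_n$ be a maximal subset of $T$ whose mutual distances exceed
$6\theta_n$. Then $T_l=T$, and $T_n$ has at most $8^{n+1}$ elements by (ii).
Every point of $T$ is at distance at most $6\theta_n$ from $T_n$. For $n\ge1$
this is maximality, and for $n=0$ it follows from \eqref{hub}, since $y\in U_i$
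when $b_{ij}(y)>0$. Choose functions $\pi_n\colon T_{n+1}\to T_n$ with
$\|z-\pi_n(z)\|\le6\theta_n$. For each $q\in T$, the difference $q-y$ is a
telescoping sum with one term $z-\pi_n(z)$, $z\in T_{n+1}$, for each $n<l$.
Taking the convex combination which defines $g(y)$, we get
\[
g(y)-y=\sum_{n=0}^{l-1}\ \sum_{z\in T_{n+1}}a_{n,z}\,(z-\pi_n(z)),
\qquad a_{n,z}\in I.
\]
Hence $\|g(y)-y\|\le\sum_{n\ge0}8^{n+2}\cdot6\theta_n=1536\,\delta^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
If $L_\phi(X)$ were an ANR, Lemmas~\ref{system} and~\ref{admissible} would show
that the inclusion of $K$ into $E$ is a uniform limit of maps into
finite-dimensional subspaces. This contradicts the choice of $K$.
\end{proof}

In particular, $\Aa(\phi)$ is a Polish group of exponent two which is not an ANR,
although the homotopy $(B,t)\mapsto B\cap A_t$ contracts it and each of its balls
centred at $\varnothing$.

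Recall that a submeasure is \emph{exhaustive} if it tends to zero along every
disjoint sequence. By Talagrand's theorem \cite{Ta}, such a submeasure need not
be equivalent to a measure. We have not been able to answer the following
questions.

\medskip
\textbf{Question 1.} Is $L_\phi(X)$ an AR for every diffuse exhaustive submeasure
$\phi$ and every metric space $X$?

\textbf{Question 2.} If $\Aa(\phi)$ is an AR, must $L_\phi(X)$ be an AR for every
metric space $X$?

\medskip
By Theorem~\ref{functions}(A), a positive answer to either question would
identify the nontrivial spaces concerned as Hilbert spaces.

\end{document}
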